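\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Hmin}{H^{\min}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[One bit is optimal]{One bit is optimal for random channels: the reach and the limits of the Bell phenomenon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Belinschi, Collins and Nechita showed that a random quantum channel and its conjugate violate the additivity of the minimum output entropy by almost one bit when the input is the Bell state. They conjectured that no input does better. We prove this conjecture, up to an error that vanishes as the output dimension grows. We also show that no partner channel of bounded output dimension can raise the violation above two bits, up to the same error.

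For general channels the conjugate need not be the best partner. At every non-integer R\'enyi order $p>1$, Hastings' two-letter additivity fails by an arbitrarily large amount, and no fixed block length computes the regularized minimum output entropy of all real channels.
\end{abstract}

\maketitle

\section{Introduction}

The standard way to violate the additivity of the minimum output entropy (MOE) is to pair a channel $\Phi$ with its complex conjugate $\bar\Phi$ and to use the Bell state as input. This paper asks whether these two choices are optimal.

For a Haar random channel with output dimension $k$ and large environment, Belinschi, Collins and Nechita \cite{bcn} computed the MOE of one copy. They deduced that the Bell state gives a violation as close as desired to $\log 2$, and conjectured that one bit is the most that any input can give. The difficulty is that the optimal input may depend on the channels in an arbitrary way. The earlier optimality results \cite{cfn,fn} concern restricted classes of inputs.

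Our main result, stated in full as Theorem \ref{thm:violation}, covers all inputs.

\begin{theorem}
For a random channel and its conjugate, the Bell state minimizes the output entropy up to an error that tends to $0$ as $k\to\infty$. The largest violation of additivity in this model tends to $\log 2$. If the conjugate is replaced by any channel of bounded output dimension, the violation is at most $2\log 2+o(1)$.
\end{theorem}

The proof rests on a single fidelity inequality. It holds for the output of a random channel together with any finite reference system.

Hastings \cite{has} proposed a much more general form of optimality: additivity should be restored on channels of the form $\Phi\otimes\bar\Phi$, so that two letters would always be enough. Our second result, Theorem \ref{thm:renyi}, concerns the R\'enyi version of this conjecture.

\begin{theorem}
Let $p>1$ be a real number that is not an integer. The minimum output $p$-R\'enyi entropy is not additive on channels of the form $\Phi\otimes\bar\Phi$. For every $N$, there is a real channel for which $N+1$ uses give a smaller entropy per use than any smaller number of uses, by as much as desired.
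\end{theorem}

In Section \ref{sec:main} we state an entropy minimization problem under fidelity constraints, and we solve it in Section \ref{sec:proof}. Section \ref{sec:MOE} recalls what is known about random channels. In Section \ref{sec:limit} we show that their outputs satisfy the constraints, and in Section \ref{sec:violation} we deduce the optimality of one bit. Section \ref{sec:renyi} treats R\'enyi entropies and is independent of the preceding proofs.

\section{Definitions and statement of the main result}
\label{sec:main}

Logarithms are natural. We write $H$ for the Shannon and von Neumann entropies and $h$ for the binary entropy. Throughout, $t\in(0,1)$ and $s=1-t$. The marginals of a bipartite state $\omega$ are $\omega_1$ and $\omega_2$.

\subsection{Definition of the convex sets}

Let $F(\rho,\sigma)=\|\sqrt\rho\sqrt\sigma\|_1$ be the fidelity. It is jointly concave and does not decrease under partial traces. By Uhlmann's theorem, it is the largest overlap between purifications of $\rho$ and $\sigma$. See \cite{wat} for these facts.

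\begin{definition}
Let $K^D_{k,t}$ be the set of states $\omega$ on $\C^k\otimes\C^D$ such that
\[
F\Big(\omega,\frac{I_k}{k}\otimes\omega_2\Big)\geq\sqrt s .
\]
Let $L_{k,t}$ be the set of $\omega\in K^k_{k,t}$ which also satisfy $F(\omega,\omega_1\otimes I_k/k)\geq\sqrt s$.
\end{definition}

Both sets are compact and convex. Tracing out the second factor shows that, for $\omega\in K^D_{k,t}$, the eigenvalues $\mu_i$ of $\omega_1$ satisfy
\begin{equation}\label{eq:marginal}
\sum_{i=1}^k\sqrt{\mu_i/k}\geq\sqrt s .
\end{equation}

\subsection{Measuring the first factor}

Suppose the first factor is measured in an orthonormal basis. We write $\pi_x$ for the probability of the outcome $x$, and $\omega^x$ for the resulting state of the second factor.

\begin{lemma}\label{lem:fano}
For every $\omega\in K^D_{k,t}$ there is a basis of $\C^k$ such that
\[
H(\omega)-\sum_x\pi_xH(\omega^x)\geq s\log k-h(t)-\frac1k .
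\]
\end{lemma}

\begin{proof}
Take the Fourier transform of an eigenbasis of $\omega_1$, so that the outcome $X$ is uniform. Call the first factor $A$, and purify $I_k/k$ by a Bell state on $AA'$. By Uhlmann's theorem, $\omega$ has a purification whose environment contains $A'$ and whose marginal on $AA'$ has weight at least $s$ on this Bell state. Measuring $A'$ in the conjugate basis therefore gives an outcome $X'$ with $y:=\mathbb P(X=X')\geq s$.

The left hand side of the claim is the Holevo information about $X$ held by the environment. By Holevo's bound and Fano's inequality, it is at least
\[
I(X:X')\geq y\log k-h(y).
\]
This function of $y$ vanishes at $0$, decreases to its minimum $-\log(1+1/k)$ at $y=1/(k+1)$, and increases afterwards. The claim follows.
\end{proof}

\subsection{Main result}

Let $E_k$ be the projection on the Bell vector $k^{-1/2}\sum_ie_i\otimes e_i$. The state $tE_k+sI/k^2$ has eigenvalues
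\[
\gamma^*_t=\Big(t+\frac{s}{k^2},\frac{s}{k^2},\ldots,\frac{s}{k^2}\Big).
\]
Its marginals are maximally mixed and it dominates $sI/k^2$, so it belongs to $L_{k,t}$. As $k\to\infty$, uniformly in $t$,
\begin{equation}\label{eq:gamma}
H(\gamma_t^*)=2s\log k+h(t)+o(1).
\end{equation}
This state is an asymptotic minimizer of the entropy on $L_{k,t}$.

\begin{theorem}\label{thm:main}
Fix $\delta\in(0,1/2)$. As $k\to\infty$, uniformly for $t\in[\delta,1-\delta]$,
\[
\min_{\omega\in L_{k,t}}H(\omega)=2s\log k+h(t)+o(1).
\]
\end{theorem}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

\subsection{Strategy of the proof}

Only the lower bound needs a proof. We first merge the two fidelity constraints into one inequality between eigenvalues. A tangent line argument then removes the eigenvalues of $\omega$ and leaves a function of the two marginals. This function is nearly maximal only when each marginal consists of a spike and a flat part. The proof ends with a concave minimization over the mass of the spike.

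Put $\ell=\log k$ and fix $\eta\in(0,1)$. In this section $k$ is large. The symbols $O$ and $o$ refer to $k\to\infty$; they are uniform in $t\in[\delta,1-\delta]$ and $\omega\in L_{k,t}$, and may depend on $\delta$ and $\eta$.

\subsection{Reduction to eigenvalues}

Let $\omega\in L_{k,t}$, and let $(\mu_i)$ and $(\mu'_j)$ be the eigenvalues of $\omega_1$ and $\omega_2$. The states $\sigma_1=\omega_1\otimes I/k$ and $\sigma_2=I/k\otimes\omega_2$ commute. Denote by $(P_\alpha)$, $(Q_\alpha)$, $(R_\alpha)$ the eigenvalues of $\sigma_1$, $\sigma_2$, $\sqrt{\sigma_1}\sqrt{\sigma_2}$, in decreasing order. All of them are at most $1/k$.

Let $w$ be the sum of the eigenvalues of $\omega$ that are at least $k^{-1/2}$. Let $\lambda_1\geq\lambda_2\geq\cdots$ be the other nonzero eigenvalues. Set
\[
\beta=\log(w+\eta),\qquad z_\alpha=\log\frac1{\lambda_\alpha}+\beta,\qquad
\Xi=\sum_\alpha\frac{P_\alpha+Q_\alpha+2R_\alpha}{4z_\alpha}.
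\]
The sequence $(z_\alpha)$ is nondecreasing, and $z_\alpha\geq\ell/2-O(1)$.

\begin{lemma}\label{lem:spectral}
We have $H(\omega)\geq(s-2k^{-1/4})/\Xi-\beta$.
\end{lemma}

\begin{proof}
Write $\omega=\omega^0+\omega'$, where $\omega'$ carries the eigenvalues $\lambda_\alpha$. The rank of $\omega^0$ is at most $\sqrt k$, so
\[
\|\sqrt{\omega^0}\sqrt{\sigma_i}\|_1\leq\|\sqrt{\omega^0}\|_1\,k^{-1/2}\leq k^{-1/4}.
\]
Hence there are unitaries $U_1,U_2$ with $\Tr(\sqrt{\omega'}\sqrt{\sigma_i}U_i)\geq\sqrt s-k^{-1/4}$. Let $m_\alpha$ be the singular values of $M=\frac12(\sqrt{\sigma_1}U_1+\sqrt{\sigma_2}U_2)$, in decreasing order. Von Neumann's trace inequality and the Cauchy--Schwarz inequality give
\[
s-2k^{-1/4}\leq\Big(\sum_\alpha\sqrt{\lambda_\alpha}\,m_\alpha\Big)^2
\leq\Big(\sum_\alpha\lambda_\alpha z_\alpha\Big)\Big(\sum_\alpha\frac{m_\alpha^2}{z_\alpha}\Big).
\]
The last factor equals $\Tr(M^*MN)$ for a positive matrix $N$ with nonzero eigenvalues $1/z_\alpha$. Now
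\[
4M^*M=U_1^*\sigma_1U_1+U_2^*\sigma_2U_2+2\operatorname{Re}\big(U_1^*\sqrt{\sigma_1}\sqrt{\sigma_2}U_2\big).
\]
Applying the trace inequality to each term gives $\Tr(M^*MN)\leq\Xi$. Finally,
\[
H(\omega)\geq w\log\frac1w+\sum_\alpha\lambda_\alpha z_\alpha-\beta(1-w)\geq\sum_\alpha\lambda_\alpha z_\alpha-\beta,
\]
because $\beta\geq\log w$.
\end{proof}

\subsection{A tangent line inequality}

Put $c=e^\beta/(4s)$. This number is bounded above and bounded away from zero. For $u\geq\ell$, let $\zeta(u)>2$ be the solution of
\[
\zeta-\log(c\,\zeta^2/\ell^2)=u,
\qquad\text{and set}\qquad
\psi(u)=\frac1{\zeta(u)}-\frac1{\zeta(u)^2}.
\]
The function $\zeta$ is increasing, $\zeta(\ell)=\ell+O(1)$, and differentiation gives $\psi'=-1/\zeta^2$. Thus $\psi$ is positive, decreasing and convex, and $|\psi'|\leq2/\ell^2$. For $j=1,2$ and bounded $v\geq0$,
\begin{equation}\label{eq:expansion}
\psi(j\ell+v)=\frac1{j\ell}-\frac{v+1+\log(cj^2)}{j^2\ell^2}+o(\ell^{-2}).
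\end{equation}

\begin{lemma}\label{lem:tangent}
Let $u_i=\log(k/\mu_i)$ and $u_j'=\log(k/\mu_j')$. Omitting the zero eigenvalues,
\[
\Xi\leq\frac{1-w}{4s\ell^2}+\frac14\sum_i\mu_i\psi(u_i)+\frac14\sum_j\mu'_j\psi(u'_j)
+\frac12\sum_{i,j}\frac{\sqrt{\mu_i\mu_j'}}{k}\,\psi\Big(\frac{u_i+u_j'}2\Big).
\]
\end{lemma}

\begin{proof}
The function $x\mapsto1/\log(1/x)$ is concave on $(0,e^{-2})$. Let $0<r\leq1/k$ and $\zeta=\zeta(\log\frac1r)$. Evaluating the tangent at $e^{-\zeta}$ at the point $x=\lambda_\alpha e^{-\beta}$ gives
\[
\frac r{z_\alpha}\leq\frac r\zeta+\frac{r(xe^\zeta-1)}{\zeta^2}
=\frac{\lambda_\alpha}{4s\ell^2}+r\,\psi\Big(\log\frac1r\Big).
\]
Apply this to $r=P_\alpha,Q_\alpha,R_\alpha$ and sum. Since $\psi>0$, the sums can be extended to all eigenvalues of the three matrices.
\end{proof}

\subsection{The marginals}

Put $\gamma=1/48$. Call $\mu_i$ \emph{large} if $\mu_i>k^{\gamma-1}$, and \emph{small} otherwise. Let $a$ be the sum of the large eigenvalues, let $b=1-a$, and set
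\[
f=\sum_{\rm small}\sqrt{\mu_i/k},\qquad
\vartheta=\sum_{\rm small}\big(\sqrt{\mu_i}-\sqrt{b/k}\big)^2 .
\]
Primed letters denote the same quantities for $\mu'$. There are at most $k^{1-\gamma}$ large eigenvalues, so
\begin{equation}\label{eq:large}
\sum_{\rm large}\sqrt{\mu_i/k}\leq k^{-\gamma/2}.
\end{equation}
By \eqref{eq:marginal} and the Cauchy--Schwarz inequality, $s-o(1)\leq f^2\leq b$. Hence
\begin{equation}\label{eq:a}
a\leq t+o(1),\qquad\vartheta\leq2\sqrt b(\sqrt b-f)\leq2(b-f^2).
\end{equation}

\begin{lemma}\label{lem:marginals}
Let
\[
B(a)=2a\log\frac1{4sa}+(1-a)\log\frac1{s(1-a)}+(1+a)(1+\beta).
\]
Then
\[
\Xi\leq\frac1{2\ell}-\frac1{4\ell^2}\Big(\frac{B(a)+B(a')}2-\frac{1-w}{s}\Big)+o(\ell^{-2}).
\]
\end{lemma}

\begin{proof}
Write $\psi_b=\psi(2\ell+\log\frac1b)$, so that $\psi_b\geq1/(3\ell)$. For a small eigenvalue put $y_i=\sqrt{k\mu_i/b}$. Then $\log y_i\leq\gamma\ell$ and
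\[
\psi(u_i)\leq\psi_b+4\ell^{-2}\log_+y_i,\qquad\frac bk\sum_{\rm small}(y_i-1)^2=\vartheta .
\]
For $1\leq y\leq e^{\gamma\ell}$, the inequality $\log y\leq y-1$ gives
\[
y^2\log y\leq(\gamma\ell+2)(y-1)^2+(y-1),\qquad y\log y\leq(y-1)^2+(y-1).
\]
We sum these bounds, estimating $\sum|y_i-1|$ by the Cauchy--Schwarz inequality. This yields
\begin{align}
\sum_{\rm small}\mu_i\psi(u_i)&\leq b\psi_b+\frac{\vartheta}{12\ell}+O\big(\sqrt\vartheta\,\ell^{-2}\big),\label{eq:bulk1}\\
\sum_{\rm small}\sqrt{\mu_i/k}\;\psi(u_i)&\leq f\psi_b+O\big(\sqrt\vartheta\,\ell^{-2}\big).\label{eq:bulk2}
\end{align}
A large eigenvalue is at most $a$, so $\sum_{\rm large}\mu_i\psi(u_i)\leq a\psi(\ell+\log\frac1a)$.

Consider the double sum in Lemma \ref{lem:tangent}. By \eqref{eq:large}, the terms involving a large eigenvalue contribute $o(\ell^{-2})$. By the convexity of $\psi$ and \eqref{eq:bulk2}, the other terms contribute at most
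\[
\tfrac12ff'(\psi_b+\psi_{b'})+O\big((\sqrt\vartheta+\sqrt{\vartheta'})\ell^{-2}\big).
\]
Since $\psi_b-\psi_{b'}=O(\ell^{-2})$, we have
\[
ff'(\psi_b+\psi_{b'})=2ff'\sqrt{\psi_b\psi_{b'}}+ff'\big(\sqrt{\psi_b}-\sqrt{\psi_{b'}}\big)^2
\leq f^2\psi_b+f'^2\psi_{b'}+O(\ell^{-3}).
\]
By \eqref{eq:a}, $f^2\psi_b\leq b\psi_b-\vartheta/(6\ell)$. Together with \eqref{eq:bulk1}, the terms containing $\vartheta$ add up to a fixed multiple of
\[
-\frac{\vartheta}{12\ell}+O\big(\sqrt\vartheta\,\ell^{-2}\big),
\]
which is bounded above by $O(\ell^{-3})$. The same holds for $\vartheta'$. Therefore
\[
\Xi\leq\frac{1-w}{4s\ell^2}+\frac{\Psi(a)+\Psi(a')}2+o(\ell^{-2}),
\qquad\Psi(a)=\frac a2\,\psi\Big(\ell+\log\frac1a\Big)+b\,\psi_b .
\]
Finally, \eqref{eq:expansion} gives
\[
\Psi(a)\leq\frac1{2\ell}-\frac{B(a)}{4\ell^2}+o(\ell^{-2}).
\]
This bound is uniform in $a$. Indeed, near $a=0$ we may use $\psi(\ell+\log\frac1a)\leq\psi(\ell)$, and the omitted term $a\log\frac1a$ tends to zero with $a$.
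\end{proof}

\subsection{Minimization over the mass of the spike}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemmas \ref{lem:spectral} and \ref{lem:marginals},
\[
H(\omega)\geq2s\ell+s\,\frac{B(a)+B(a')}2-(1-w)-\beta-o(1).
\]
Put $x=1-s(1+a)=t-sa$, which is positive by \eqref{eq:a}. Then
\[
sB(a)-(1-w)-\beta=2sa\log\frac1{4sa}+s(1-a)\log\frac1{s(1-a)}+\Big[x\log\frac1{w+\eta}-x+w\Big].
\]
Since $x\log(x/y)\geq x-y$ for $y>0$, the bracket is at least $x\log\frac1x-\eta$. The whole expression is thus at least $\mathcal E(a)-\eta$, where
\[
\mathcal E(a)=H\big(s(1-a),\,2sa,\,t-sa\big)-2sa\log2 .
\]
The function $\mathcal E$ is concave on $[0,t]$, with
\[
\mathcal E(0)=h(t),\qquad\mathcal E(t)=2h(t)-4st\log2 .
\]
The standard bound $h(t)\geq4st\log2$ (see \cite{top}) shows that $\mathcal E\geq h(t)$ on $[0,t]$. By \eqref{eq:a} and uniform continuity,
\[
H(\omega)\geq2s\ell+h(t)-\eta-o(1).
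\]
As $\eta$ is arbitrary, the proof is complete.
\end{proof}

\section{Minimum output entropy of random quantum channels}
\label{sec:MOE}

An isometry $W:\C^d\to\C^k\otimes\C^n$ defines the quantum channel $\Phi(X)=[\id\otimes\Tr](WXW^*)$. The conjugate channel $\bar\Phi$ is defined by $\bar W$. We call $\Phi$ \emph{real} if $W$ can be chosen real, in which case $\bar\Phi=\Phi$. We write
\[
\Hmin(\Phi)=\min_\rho H(\Phi(\rho)),\qquad
\Hmin_p(\Phi)=\min_\rho\frac{\log\Tr\Phi(\rho)^p}{1-p}\quad(p>1).
\]
A sequence of \emph{random channels with parameters $(k,t)$} is a sequence $\Phi_n$ given by Haar distributed isometries $W_n:\C^{d_n}\to\C^k\otimes\C^n$, where $d_n\sim tkn$. We shall use two known limits.

\begin{theorem}[\cite{bcn,cn}]\label{thm:known}
Let $a^*=t+(1-2t)/k+2\sqrt{st(k-1)}/k$ if $t+1/k<1$, and $a^*=1$ otherwise. Almost surely, as $n\to\infty$,
\[
\Hmin(\Phi_n)\to h(a^*)+(1-a^*)\log(k-1),
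\]
and the eigenvalues of $[\Phi_n\otimes\bar\Phi_n](E_{d_n})$ converge to $\gamma_t^*$.
\end{theorem}

Since $a^*=t+O(k^{-1/2})$, we have, uniformly in $t$ as $k\to\infty$,
\begin{equation}\label{eq:single}
\lim_n\Hmin(\Phi_n)=s\log k+h(t)+o(1).
\end{equation}
Comparing with \eqref{eq:gamma}, the Bell state gives a violation of $h(t)+o(1)$.

The use of conjugate channels goes back to Hayden and Winter \cite{hw} for $p>1$, and to Hastings \cite{has} for the von Neumann entropy. Recent constructions give violations at all R\'enyi orders \cite{llnw,zzcw} and unbounded violations for the von Neumann entropy \cite{wang,clw}. They use other families of channels, and give no upper bound on the violation in the Haar model.

\section{Limiting outputs in the presence of a reference system}
\label{sec:limit}

We use the strong convergence theorem of Collins and Male \cite{cm}. Suppose that a family of deterministic matrices converges strongly, meaning that the normalized traces and the operator norms of all $*$-polynomials converge. The theorem states that, after adjoining a Haar unitary matrix, the family still converges strongly almost surely, and the limiting unitary is free from the other elements. Strong convergence extends to polynomials with matrix coefficients.

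\begin{proposition}\label{prop:limit}
Let $\Phi_n$ be random channels with parameters $(k,t)$. Almost surely, the following holds for every $D$ and every sequence of states $\rho_n$ on $\C^{d_n}\otimes\C^D$: all limit points of $[\Phi_n\otimes\id](\rho_n)$ belong to $K^D_{k,t}$.
\end{proposition}

\begin{proof}
We may assume that the range of $W_n$ is contained in the range of $\Pi_n=U_n(I_k\otimes q_n)U_n^*$. Here $U_n$ is a Haar unitary and $q_n$ is a fixed projection of rank $\lceil d_n/k\rceil$. Then $(M_k\otimes I_n,\Pi_n)$ converges strongly, almost surely, to $(M_k,\Pi)$, where $\Pi$ is a projection of trace $t$, free from $M_k$. Let $\mathcal A$ be the reduced free product that they generate. If $\omega$ is a limit point, then for every positive $Z\in M_k\otimes M_D$,
\[
\Tr(\omega Z)\leq\|(\Pi\otimes I)Z(\Pi\otimes I)\|=\sup_\xi\langle\xi,Z\xi\rangle .
\]
The supremum runs over unit vectors $\xi\in\Pi L^2(\mathcal A)\otimes\C^D$. By the Hahn--Banach theorem, $\omega$ is in the closed convex hull of the states $Z\mapsto\langle\xi,Z\xi\rangle$. It is therefore enough to show that each of these states lies in $K^D_{k,t}$.

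The algebra $C^*(\Pi)$ has the orthonormal basis $1$ and $e=(\Pi-t)/\sqrt{st}$. The construction of the free product \cite{vdn} gives
\[
L^2(\mathcal A)=L^2(C^*(\Pi))\otimes\mathcal H,
\]
where $\mathcal H$ is spanned by the empty word and the reduced words beginning with a traceless element of $M_k$. The projection $\Pi$ acts on the first factor, and its range there is spanned by $\sqrt t\,1+\sqrt s\,e$. Hence
\[
\xi=(\sqrt t\,1+\sqrt s\,e)\otimes v
\]
for a unit vector $v\in\mathcal H\otimes\C^D$.

Put $\varphi=e\otimes v$. The vectors $\xi$ and $\varphi$ have the same marginal $\sigma$ on $\C^D$, namely that of $v$. All the words in $\varphi$ begin with $e$, and a traceless element of $M_k$ sends them to words beginning in $M_k$, which are orthogonal to them. The state induced by $\varphi$ on $M_k\otimes M_D$ is therefore $I_k/k\otimes\sigma$. Since $\langle\varphi,\xi\rangle=\sqrt s$, the monotonicity of the fidelity concludes the proof.
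\end{proof}

\section{Optimality of the one bit violation}
\label{sec:violation}

\begin{theorem}\label{thm:violation}
There is a sequence $\varepsilon_k\to0$ with the following properties. Let $k\geq2$ and $t\in(0,1)$, and let $\Phi_n$ be random channels with parameters $(k,t)$.
\begin{enumerate}
\item Let $\Phi'_n$ also be random channels with parameters $(k,t)$. Whatever the joint law of the two sequences, almost surely
\[
\liminf_n\Hmin(\Phi_n\otimes\Phi_n')\geq2(1-t)\log k+h(t)-\varepsilon_k .
\]
\item Almost surely,
\begin{gather*}
\limsup_n\Big[H\big([\Phi_n\otimes\bar\Phi_n](E_{d_n})\big)-\Hmin(\Phi_n\otimes\bar\Phi_n)\Big]\leq\varepsilon_k,\\
\limsup_n\big|2\Hmin(\Phi_n)-\Hmin(\Phi_n\otimes\bar\Phi_n)-h(t)\big|\leq\varepsilon_k .
\end{gather*}
\item Almost surely, for every $D$ and every sequence of channels $\Psi_n$ with output dimension $D$, possibly depending on $\Phi_n$,
\[
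\limsup_n\big[\Hmin(\Phi_n)+\Hmin(\Psi_n)-\Hmin(\Phi_n\otimes\Psi_n)\big]\leq2h(t)+\varepsilon_k .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
We begin with (3), using a measurement argument as in \cite{yhhs}. Let $\omega_{(n)}$ be an output of $\Phi_n\otimes\Psi_n$ of minimal entropy, and let $\omega$ be the limit of a convergent subsequence. By Proposition \ref{prop:limit}, $\omega\in K^D_{k,t}$. Measure the first factor of $\omega_{(n)}$ in the basis that Lemma \ref{lem:fano} gives for $\omega$. The conditional states are outputs of $\Psi_n$, so their entropies are at least $\Hmin(\Psi_n)$. The left hand side of Lemma \ref{lem:fano} is continuous in the state. Therefore
\begin{equation}\label{eq:increment}
\liminf_n\big[\Hmin(\Phi_n\otimes\Psi_n)-\Hmin(\Psi_n)\big]\geq s\log k-h(t)-\frac1k .
\end{equation}
Together with \eqref{eq:single}, this proves (3).

For (1), apply Proposition \ref{prop:limit} to each channel, with the output of the other as the reference system. Every limit point of outputs of $\Phi_n\otimes\Phi_n'$ then belongs to $L_{k,t}$. For $t\in[\delta,1-\delta]$, the bound follows from Theorem \ref{thm:main}. For the other values of $t$, equations \eqref{eq:increment} and \eqref{eq:single} give the lower bound
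\[
2s\log k-o(1)\geq2s\log k+h(t)-h(\delta)-o(1).
\]
Since $\delta$ is arbitrary, the error tends to zero uniformly in $t$.

Finally, $\bar W_n$ is Haar distributed. Item (2) follows from (1), Theorem \ref{thm:known}, and equations \eqref{eq:gamma} and \eqref{eq:single}, after enlarging $\varepsilon_k$.
\end{proof}

We make three remarks on this theorem.
\begin{enumerate}
\item By item (2), the supremum over $t$ of the violation tends to $\log2$, with all inputs allowed. This is the conjecture of \cite{bcn} in the limit of large $k$. At a fixed $k$ we obtain the bound $\log2+\varepsilon_k$, and we do not claim that the error term can be removed.
\item Iterating \eqref{eq:increment} shows that a tensor product of $m$ factors, each equal to $\Phi_n$ or $\bar\Phi_n$, has asymptotic MOE at least $m(s\log k-h(t)-1/k)$. Entanglement across any fixed number of uses thus saves at most two bits per use, up to $\varepsilon_k$. In particular, unbounded gaps such as those of \cite{wang,clw} cannot occur for two uses in this regime.
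\item Both $D$ and $m$ are fixed before $n\to\infty$. The theorem does not determine the regularized MOE at a finite $n$. We also do not know whether $2h(t)$ can be replaced by $h(t)$ in item (3).
\end{enumerate}

\section{The conjugate is not always the best partner}
\label{sec:renyi}

\subsection{The two-letter problem}

The R\'enyi version of the conjecture of \cite{has} states that, for all channels $\Phi$ and $\Psi$,
\begin{equation}\label{eq:two-letter}
\Hmin_p(\Phi\otimes\bar\Phi\otimes\Psi\otimes\bar\Psi)=\Hmin_p(\Phi\otimes\bar\Phi)+\Hmin_p(\Psi\otimes\bar\Psi).
\end{equation}

\begin{theorem}\label{thm:renyi}
Let $p>1$ be a real number that is not an integer, and let $R>0$.
\begin{enumerate}
\item There are real channels $\Phi,\Psi$ such that
\[
2\Hmin_p(\Phi\otimes\Psi)\leq\Hmin_p(\Phi\otimes\bar\Phi)+\Hmin_p(\Psi\otimes\bar\Psi)-R .
\]
In particular, \eqref{eq:two-letter} fails by at least $R$.
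\item For every $N\geq1$, there is a real channel $\Theta$ such that
\[
\frac{\Hmin_p(\Theta^{\otimes(N+1)})}{N+1}\leq\frac{\Hmin_p(\Theta^{\otimes m})}m-R\qquad(1\leq m\leq N).
\]
\end{enumerate}
\end{theorem}

The proof has two ingredients. The first is a sign effect in $L^q$ norms, of the kind behind the failure of the Hardy--Littlewood majorant property when $q$ is not an even integer \cite{boas}. The second is the large eigenvalue of Hayden and Winter \cite{hw}, in the scaling of \cite{asw}. We use it to force the inputs of the different copies to pair up into Bell states.

Put $q=2p$. For a linear map $T$ from a Euclidean space to rectangular matrices, set
\[
|T|=\max_{\|v\|=1}\|T(v)\|_q ,
\]
where $\|\cdot\|_q$ is the Schatten norm. If $T$ is an isometry for the Hilbert--Schmidt norm, it defines the channel $vv^*\mapsto T(v)T(v)^*$, for which $\Hmin_p=\frac{2p}{1-p}\log|T|$. We use the following elementary facts.
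\begin{enumerate}
\item[(a)] $|T\otimes T'|\geq|T||T'|$. Equality holds if both maps take diagonal values, by Minkowski's inequality and $q\geq2$.
\item[(b)] $|T\oplus T'|=\max(|T|,|T'|)$, where $(T\oplus T')(v,v')$ is block diagonal.
\item[(c)] $|\iota\otimes T|=|T|$ if $\iota$ writes a vector as a column or as a row. This is the triangle inequality in the Schatten $p$-norm, applied to $\sum_aT(v_a)^*T(v_a)$ or to $\sum_aT(v_a)T(v_a)^*$.
\end{enumerate}

\subsection{The sign effect}

\begin{lemma}\label{lem:seed}
There are finite families $(x_i^+)_{i\in I}$ and $(x_i^-)_{i\in I}$ of real matrices, simultaneously diagonalizable by a unitary, such that the maps
\[
\Lambda^{\epsilon\epsilon'}(w)=\sum_{i\in I}w_i\,x_i^\epsilon\otimes x_i^{\epsilon'}\qquad(w\in\C^I)
\]
satisfy $|\Lambda^{++}|=|\Lambda^{--}|=1$, while $\Gamma:=|\Lambda^{+-}|$ is as large as desired.
\end{lemma}

\begin{proof}
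By (a), we can take tensor powers and rescale. It is therefore enough to obtain $|\Lambda^{+-}|>|\Lambda^{++}|=|\Lambda^{--}|$ with $I=\{0,1\}$.

Let $j=\lfloor p\rfloor+2$, so that $\binom pj<0$. For $\kappa>0$ and a unit vector $w\in\C^2$, put
\[
J_\pm(w)=\frac1{2\pi}\int_0^{2\pi}|w_0+\kappa w_1e^{iu}|^q\Big(1+\frac{\cos u\pm\cos ju}8\Big)du .
\]
Write $\kappa w_1/w_0=\rho e^{i\phi}$. If $\rho<1$, the binomial series gives
\[
J_\pm(w)=|w_0|^q\Big(c_0+\frac{c_1\cos\phi\pm c_j\cos j\phi}8\Big),\qquad
c_m=\sum_{b\geq0}\binom p{b+m}\binom pb\rho^{2b+m}.
\]
For small $\rho>0$ we have $c_1>0>c_j$.

Let $w$ maximize $J_+$. As $\kappa\to0$, $J_+$ converges uniformly to $|w_0|^q$, so $\rho\leq2\kappa$ when $\kappa$ is small. Moreover $\rho\neq0$, because $J_+(\sqrt{1-r^2},r)=1+p\kappa r/8+O(r^2)$. We cannot have both $\cos\phi=1$ and $\cos j\phi=-1$, so $J_+(w)<J_-(|w_0|,|w_1|)$. Hence $\max J_+<\max J_-$ for a small $\kappa$, which we fix.

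Let $S$ be the cyclic shift on $\C^{n_0}$, with eigenvalues $e^{i\theta}$, and let
\[
\nu_\pm(\theta)=1+\tfrac12(\cos\theta\pm\cos j\theta)\geq0 .
\]
Let $x_0^\pm$ be the function of $S$ with eigenvalues $\nu_\pm(\theta)^{1/q}$, and let $x_1^\pm=\sqrt\kappa\,Sx_0^\pm$. These matrices are real, since $\nu_\pm$ is even. For $n_0>2j$, the normalized convolutions on the cyclic group are
\[
\nu_+*\nu_+=\nu_-*\nu_-=1+\frac{\cos u+\cos ju}8,\qquad\nu_+*\nu_-=1+\frac{\cos u-\cos ju}8 .
\]
Thus $n_0^{-2}\|\Lambda^{++}(w)\|_q^q=n_0^{-2}\|\Lambda^{--}(w)\|_q^q$ is a Riemann sum for $J_+(w)$, and $n_0^{-2}\|\Lambda^{+-}(w)\|_q^q$ is a Riemann sum for $J_-(w)$. These sums converge uniformly in $w$, so a large $n_0$ gives the result.
\end{proof}

\subsection{Forcing Bell pairs}

Fix $M\geq2$. For a large integer $k$, put $n=k^{2M}$ and $d=\lceil nk^{2/q}\rceil$. Let $G:\C^d\to M_{k\times n}(\C)$ be the random map $G(v)_{ab}=\sum_cg_{abc}v_c$, where the $g_{abc}$ are independent real standard Gaussian variables.

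\begin{lemma}\label{lem:gauss}
Let $G^{(1)},\ldots,G^{(r)}$ be independent copies of $G$, with $r\leq M$. There is a constant $C$, independent of $k$, such that
\[
\E|G^{(1)}\otimes\cdots\otimes G^{(r)}|\leq(C\sqrt{d\log k})^r .
\]
\end{lemma}

\begin{proof}
By conditioning, it is enough to prove that $\E|G\otimes T|\leq C\sqrt{d\log k}\,|T|$ for a fixed map $T$. We may assume that the values of $T$ have $k'\leq k^{M-1}$ rows, and that its other dimensions are bounded by a fixed power of $k$.

Let $1/q'=1/2-1/q$. By H\"older's inequality and its equality case,
\[
|G\otimes T|=\max_Y\|Y(G\otimes T)\|_{2\to2},
\]
where $Y\in M_{kk'}$ runs over the unit ball of $\|\cdot\|_{q'}$ and acts by left multiplication. Fix $Y$. Let $\iota$ write vectors of $\C^k$ as columns, and put $A=Y(\iota\otimes T)$ and $A_a=A(e_a\otimes\cdot\,)$. Up to the order of the tensor factors,
\[
Y(G\otimes T)=\sum_{a,b,c}g_{abc}\,A_a\otimes e_be_c^* .
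\]
By (c), $\|A\|_{2\to2}\leq|T|$. For a unit vector $v$,
\[
\sum_a\|A_av\|^2=\|Y(I_k\otimes T(v))\|_2^2\leq k^{2/q}|T|^2 .
\]
The two variance parameters of this Gaussian series are $d\|AA^*\|$ and $n\|\sum_aA_a^*A_a\|$, and both are at most $d|T|^2$. The matrix Gaussian series inequality \cite[Theorem 4.1.1]{tro} bounds the expected norm by $\sqrt{2d|T|^2\log n_1}$, where $n_1$ is the sum of the two dimensions. This is at most $C\sqrt{d\log k}\,|T|$.

The series is the composition of $G\otimes\id$ with $A\otimes\id$, so its norm is a $|T|$-Lipschitz function of $(g_{abc})$. The unit ball of $Y$'s has a $\frac12$-net with at most $5^{2(kk')^2}$ points, and the maximum over the ball is at most twice the maximum over the net. By Gaussian concentration, taking the maximum over the net adds $O(kk'|T|)$ to the expectation. Since $kk'\leq\sqrt d$, the claim follows.
\end{proof}

\begin{proposition}\label{prop:pairs}
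Let $M\geq2$, and let $\Gamma\geq2$ be as in Lemma \ref{lem:seed}. There are real maps $T^+,T^-$ with $|T^+\otimes T^-|\geq\Gamma/2$ and
\[
\big|(T^+)^{\otimes m_+}\otimes(T^-)^{\otimes m_-}\big|\leq(M!+1)\,\Gamma^{\min(m_+,m_-)}\qquad(1\leq m_++m_-\leq M).
\]
\end{proposition}

\begin{proof}
Take independent copies $(G_i)_{i\in I}$ of $G$, and define on $\bigoplus_{i\in I}\C^d$ the maps
\[
T^\epsilon\big((v_i)_i\big)=(dkn)^{-1/4}\sum_ix_i^\epsilon\otimes G_i(v_i).
\]
For $X\in\C^d\otimes\C^d$, we have $\E[G_i\otimes G_{i'}](X)=\delta_{ii'}(\sum_cX_{cc})\,\Omega$, where $\Omega$ is a fixed rank one matrix of norm $\sqrt{kn}$. Hence $\E[T^\epsilon\otimes T^{\epsilon'}]$ is obtained from $\Lambda^{\epsilon\epsilon'}$ by composing with a coisometry and tensoring with a rank one matrix of norm one. In particular, its norm is $|\Lambda^{\epsilon\epsilon'}|$.

Expand $T^{\epsilon_1}\otimes\cdots\otimes T^{\epsilon_m}$, for $m\leq M$, by Wick's formula \cite{jan}. This gives a sum over the partial matchings of $\{1,\ldots,m\}$. Each matched pair is replaced by its expectation, and the unmatched factors form a Wick product. By (a), the term of a perfect matching has norm $\Gamma^e$, where $e\leq\min(m_+,m_-)$ is the number of pairs with opposite signs. There are at most $M!$ such terms.

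Consider a term with $r\geq1$ unmatched factors. Write the Gaussian family as $g=(g^{(1)}+\cdots+g^{(r)})/\sqrt r$, with independent copies $g^{(l)}$. Then
\[
{:}\,g_{\alpha_1}\cdots g_{\alpha_r}{:}\;=r^{r/2}\,\E\big[g^{(1)}_{\alpha_1}\cdots g^{(r)}_{\alpha_r}\,\big|\,g\big].
\]
The matrices $x_i^\epsilon$ do not depend on $k$. By Jensen's inequality and Lemma \ref{lem:gauss}, the expected norm of the term is therefore
\[
O\Big(\big((dkn)^{-1/4}\sqrt{d\log k}\,\big)^r\Big)=O\Big(\big(k^{(2/q-1)/4}\sqrt{\log k}\,\big)^r\Big).
\]
This tends to zero, since $q>2$. For large $k$, there is thus a realization in which all these finitely many terms have total norm at most $1$. It satisfies both claims.
\end{proof}

\subsection{Passing to channels}

\begin{proof}[Proof of Theorem \ref{thm:renyi}]
We first remove the isometry requirement. Let $T$ be a real map, rescaled so that $T^*T\leq I$ for the Hilbert--Schmidt structure. Define the real isometry
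\[
\tilde T(v)=\operatorname{diag}\Big(T(v),\;n_2^{-1/2}I_{n_2}\otimes\big((I-T^*T)^{1/2}v\big)^\top\Big).
\]
By (c), tensoring any map with the second block multiplies its norm by at most $n_2^{1/q-1/2}$. As $n_2\to\infty$, the norm of any fixed tensor product of maps $\tilde T$ therefore converges to that of the corresponding product of maps $T$. Both statements of the theorem are invariant under rescaling, so it suffices to prove their analogues for arbitrary real maps.

For (1), Proposition \ref{prop:pairs} with $M=2$ gives
\[
\frac{|T^+\otimes T^-|^2}{|T^+\otimes T^+|\,|T^-\otimes T^-|}\geq\frac{\Gamma^2}{36},
\]
which is as large as desired. The failure of \eqref{eq:two-letter} follows, because its left hand side is at most $2\Hmin_p(\Phi\otimes\Psi)$ for real channels.

For (2), take $M=\max(2,N^2)$ and $T=(T^+)^{\otimes N}\oplus T^-$. For $m\leq N$, the map $T^{\otimes m}$ is a direct sum of products with $m_+=iN$ and $m_-=m-i$, where $0\leq i\leq m$. In each of them $\min(m_+,m_-)\leq m-1$. By (b),
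\[
|T^{\otimes m}|\leq(M!+1)\,\Gamma^{m-1}.
\]
On the other hand, $T^{\otimes(N+1)}$ has $(T^+\otimes T^-)^{\otimes N}$ as a direct summand, up to the order of the factors. Hence $|T^{\otimes(N+1)}|\geq(\Gamma/2)^N$, and
\[
\frac{\log|T^{\otimes(N+1)}|}{N+1}-\frac{\log|T^{\otimes m}|}m\geq\frac{\log\Gamma}{N(N+1)}-\log\big(2(M!+1)\big).
\]
Choosing $\Gamma$ large completes the proof.
\end{proof}

The restriction on $p$ in item (1) is necessary. For an integer $p$, H\"older's inequality shows that $|T|^{2p}$ is the norm of the multilinear form
\[
C_T(v_1,\ldots,v_{2p})=\Tr\big[T(v_1)T(\bar v_2)^*\cdots T(v_{2p-1})T(\bar v_{2p})^*\big],
\]
and $C_{T\otimes T'}=C_T\otimes C_{T'}$. View the arguments of $C_T\otimes C_{T'}$ as matrices $X_i$, and put $X=\bigotimes_iX_i$. The value of the form is $\langle\bar C_T,XC_{T'}\rangle$, and its squared modulus is at most
\[
\big\langle\bar C_T,(XX^*)^{1/2}\bar C_T\big\rangle\,\big\langle C_{T'},(X^*X)^{1/2}C_{T'}\big\rangle .
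\]
Hence $|T\otimes T'|^2\leq|T\otimes\bar T|\,|T'\otimes\bar T'|$. This is the usual argument for Haagerup's Cauchy--Schwarz inequality (see \cite[Chapter 7]{pis}). Our construction also requires $q>2$, so Theorem \ref{thm:renyi} says nothing about \eqref{eq:two-letter} for the von Neumann entropy.

\end{document}
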